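\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Spin}{\mathrm{Spin}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Landweber--Stong Form and the Todd Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed spin$^c$ manifold of dimension $4k+2$ with determinant class $c$, and let $T_{k+1}(M)$ be the integral numerator of its Todd class in degree $2k+2$. We prove that every $x\in H^{2k}(M;\Z)$ satisfies
\[
\langle (x+v_{2k}(M))\cdot Sq^2x,[M]\rangle\equiv\tfrac12\langle c\cdot x^2-T_{k+1}(M)\cdot x,[M]\rangle \pmod 2,
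\]
and we extend this formula to mod $2$ classes. The case of torsion $x$ and even $k$ is a theorem of Yang.

We also decide, for every stable oriented tangential structure of finite type and every $m\ge3$, whether $x\cdot Sq^2x$ is represented in dimension $2m+2$ by a characteristic class, on torsion classes or on all integral classes. These results answer two questions of Yang.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Homology and cohomology have integer coefficients unless others are shown, and $TH^*(X)$ is the torsion subgroup of $H^*(X)$. We write $\rho_2,\rho_4$ for the reductions mod $2$ and mod $4$, $i$ for the map induced by the inclusion $\Z/2\to\Z/4$, and $\beta$ for the Bockstein from $\Z/2$ to $\Z$ coefficients. Reductions that are forced by the context are omitted. Manifolds are smooth, closed and oriented, and $w_j$, $v_j$ are the Stiefel--Whitney and Wu classes.

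Browder \cite{Br} showed that $\langle x\cdot Sq^1x,[M]\rangle=\langle x\cdot Sq^1v_{2n}(M),[M]\rangle$ for mod $2$ classes of degree $2n$ on a $(4n+1)$-manifold. The analogue for $Sq^2$ is the identity
\begin{equation}\label{eq:LS}
\langle x\cdot Sq^2x,[M]\rangle=\langle x\cdot Sq^2v_{2k}(M),[M]\rangle,\qquad \dim M=4k+2,\quad x\in H^{2k}(M).
\end{equation}
Landweber and Stong \cite[Proposition 1.1]{LS} proved it for even $k$ and spin $M$. Yang \cite[Theorem 1.2]{Ya} proved it for even $k$, spin$^c$ $M$ and torsion $x$, the case $k=2$ being due to Crowley and Yang \cite[Theorem 2.2]{CY}. He asked what happens for classes of infinite order, and in the remaining dimensions \cite[Remarks 1.4 and 1.5]{Ya}. Recently Crowley, Grant and Upmeier \cite[Theorem 1.3]{CGU} obtained \eqref{eq:LS} for $k=2$ and all $x$ when $M$ is \emph{torsion-spin$^c$}, that is, when $w_2(M)\in\rho_2TH^2(M)$.

We give a formula that holds for every $k$, every spin$^c$ manifold and every $x$. Let $c\in H^2(B\Spin^c)$ be the determinant class, and put $d_j=\prod_p p^{\lfloor j/(p-1)\rfloor}$, the product being over all primes. There is a unique class $T_j\in H^{2j}(B\Spin^c)$ with
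\[
\rho_2T_j=v_{2j},\qquad T_j=d_j\,[e^{c/2}\widehat A\,]_{2j}\ \text{ rationally}.
\]
This Todd lift of the Wu class is taken from Han, Huang and Zhang \cite[Theorem 1.2]{HHZ}, and goes back to Adams \cite{Ad61} and Atiyah and Hirzebruch \cite{AH}; see Section \ref{s:pre}. For complex bundles, $T_1=c_1$, $T_2=c_1^2+c_2$ and $T_3=c_1c_2$.

\begin{theorem}\label{thm:main}
Let $M$ be a spin$^c$ manifold of dimension $4k+2$, $k\ge0$, and let $x\in H^{2k}(M)$. Then $\langle c\cdot x^2,[M]\rangle$ and $\langle T_{k+1}(M)\cdot x,[M]\rangle$ are even, and
\[
\langle (x+v_{2k}(M))\cdot Sq^2x,[M]\rangle\equiv\tfrac12\langle c\cdot x^2-T_{k+1}(M)\cdot x,[M]\rangle\pmod 2 .
\]
\end{theorem}

To compare this with \eqref{eq:LS}, expand $Sq^2(v_{2k}\cdot y)$ and use $Sq^1v_{2k}=0$. On any spin$^c$ manifold, and for any mod $2$ class $y$ of degree $\dim M-2k-2$, this gives
\begin{equation}\label{eq:move}
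\langle v_{2k}\cdot Sq^2y,[M]\rangle=\langle y\cdot(Sq^2v_{2k}+w_2v_{2k}),[M]\rangle,\qquad w_2v_{2k}=\rho_2(c\,T_k).
\end{equation}
An integral product with a torsion factor vanishes on $[M]$. Hence Theorem \ref{thm:main} has the following consequences; for (2) and (3), choose a spin$^c$ structure with $c$ torsion.

\begin{corollary}\label{cor:cases}
\leavevmode
\begin{enumerate}
\item Identity \eqref{eq:LS} holds for torsion classes on spin$^c$ manifolds of every dimension $4k+2$.
\item Identity \eqref{eq:LS} holds for all integral classes on torsion-spin$^c$ manifolds of dimension $8n+2$.
\item On a torsion-spin$^c$ manifold of dimension $8n+6$, the two sides of \eqref{eq:LS} differ by $\frac12d_{2n+2}\langle\widehat A_{n+1}(M)\cdot x,[M]\rangle$ mod $2$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:gamma}
Let $h\in H^2(\CP^2)$ and $\sigma_r\in H^r(S^r)$ be the standard generators, and let $k\ge2$. For $x=h\sigma_{2k-2}+\sigma_{2k}$ on $\CP^2\times S^{2k-2}\times S^{2k}$, the left side of \eqref{eq:LS} is $1$ and the right side is $0$. So the question in \cite[Remark 1.4]{Ya} has a negative answer, and Theorem \ref{thm:main} measures the failure exactly. For spin $6$-manifolds, the theorem is the $2$-primary part of Wall's congruence $4x^3\equiv p_1x \pmod{24}$ \cite{Wa}.
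\end{remark}

The formula extends to mod $2$ classes by means of the Pontryagin square $\mathcal P\colon H^{2k}(M;\Z/2)\to H^{4k}(M;\Z/4)$. Below, $\frac12$ is the isomorphism $2\Z/4\Z\to\Z/2$.

\begin{theorem}\label{thm:mod2}
Every spin$^c$ manifold $M$ of dimension $4k+2$ carries a class $\mu\in H^{2k+2}(M)$ with $2\mu=T_{k+1}(M)$ such that, for all $x\in H^{2k}(M;\Z/2)$,
\[
\langle (x+v_{2k}(M))\cdot Sq^2x,[M]\rangle=\tfrac12\langle c\cdot\mathcal P(x),[M]\rangle+\langle\mu\cdot x,[M]\rangle .
\]
\end{theorem}

\begin{remark}
The class $\rho_2\mu$ is unique, but in general it is not a characteristic class. For example, it is nonzero on the parallelized manifold $\mathbb RP^3\times\mathbb RP^3$, as one sees by taking for $x$ the product of the two generators of degree one. Compare \cite[p.~637]{LS}.
\end{remark}

Our last theorem shows that the hypotheses above are the right ones. Let $B$ be a connected $CW$-complex of finite type with a map to $BSO$. A \emph{$B$-manifold} is a manifold with a lift $\tau_M\colon M\to B$ of its stable tangent bundle. We ask for a class $\Theta\in H^{m+2}(B;\Z/2)$ such that
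\begin{equation}\label{eq:theta}
\langle x\cdot Sq^2x,[M]\rangle=\langle x\cdot\tau_M^*\Theta,[M]\rangle
\end{equation}
on all $B$-manifolds of dimension $2m+2$. For $m\le2$ the left side vanishes on torsion classes.

\begin{theorem}\label{thm:class}
Let $m\ge3$. A class $\Theta$ satisfying \eqref{eq:theta} for all $x\in TH^m(M)$, respectively for all $x\in H^m(M)$, exists if and only if the corresponding condition on $B$ holds:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$m$ & torsion classes & all integral classes\\ \hline
even & $w_2\in\rho_2H^2(B)$ & $w_2,\ v_{m+2}\in\rho_2TH^*(B)$\\ \hline
$1 \bmod 4$ & $w_2=0$ & $w_2=0$\\ \hline
$3 \bmod 4$ & never & never\\ \hline
\end{tabular}
\end{center}
In the second row one can take $\Theta=0$.
\end{theorem}

\begin{remark}
For $B=B\Spin^c$ this settles both cases left open in \cite[Remark 1.5]{Ya}. For $n\ge1$, a universal class for torsion $x$ exists in dimension $8n+6$ and does not exist in dimension $8n+4$. The negative result in the last row goes back to \cite[p.~638]{LS}; we include a proof for completeness.
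\end{remark}

As an application we refine \cite[Corollary 1.6]{Ya}. The last assertion below also shows that the two sides in Corollary \ref{cor:cases}(1) can be nonzero. For even $k$ it was conjectured in \cite[Remark 1.10]{Ya}.

\begin{corollary}\label{cor:low}
On a spin$^c$ manifold of dimension at most $4k+1$,
\[
\rho_4T_{k+1}=i(Sq^2v_{2k}+w_2v_{2k}),\qquad\text{and hence}\qquad\beta Sq^2v_{2k}=0 .
\]
For each $k\ge2$, some spin$^c$ manifold of dimension $4k+2$ has $Sq^3v_{2k}\ne0$.
\end{corollary}

The idea of comparing an Eilenberg--MacLane space with its stabilization is that of Landweber and Stong, and is also the basis of \cite{Ya}. We make the comparison in connective $K$-theory, where explicit generators can be found. The $K$-orientation is essential to our argument, and we make no claim about topological manifolds.

Sections \ref{s:pre} and \ref{s:cof} contain the facts we need about $ku$ and about the stabilization map. Theorems \ref{thm:main}, \ref{thm:mod2} and \ref{thm:class} are proved in Sections \ref{s:main}, \ref{s:mod2} and \ref{s:class}, respectively. Corollary \ref{cor:low} is proved at the end of Section \ref{s:mod2}.

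\section{Preliminaries}\label{s:pre}

Let $ku$ and $ko$ be the connective $K$-theory spectra. Let $MB$ be the Thom spectrum of the negative of the given stable bundle on $B$; it represents bordism of $B$-manifolds. For each of these spectra, $U$ denotes the standard generator of $H^0$. Let $\mathscr A$ be the mod $2$ Steenrod algebra and $\chi$ its conjugation.

Adams \cite{Ad61} constructed classes $e_j\in H^{2j}(ku)$ with rational image $d_j\,\mathrm{ch}_j$ and with $\rho_2e_j=\chi(Sq^{2j})U$. The Atiyah--Bott--Shapiro orientation $\Delta\colon M\Spin^c\to ku$ has Chern character $e^{c/2}\widehat A\cdot U$, and $\chi(Sq^{2j})U=v_{2j}U$ in $M\Spin^c$. We may therefore define $T_j$ by $\Delta^*e_j=T_jU$. All torsion in $H^*(B\Spin^c)$ has order $2$ \cite[p.~317]{St}, so a class there is determined by its rational and mod $2$ images. This proves the uniqueness of $T_j$, and shows that $T_1=c$.

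From now on, spectra and their homology and bordism groups are localized at $2$. This is harmless: our identities take values in $\Z/2$ or $\Z/4$, and every localized bordism class has an odd multiple represented by a manifold. We use two standard facts; see \cite{Ad61} and \cite[Part III, \S16]{Ad74}.
\begin{enumerate}
\item[(K1)] Multiplication by the Bott class gives a cofibration
\[
\Sigma^2ku\xrightarrow{u}ku\xrightarrow{U}H\Z\xrightarrow{\partial}\Sigma^3ku,
\]
and $U\circ\partial$ reduces to $Sq^3$ mod $2$. Moreover $H^*(ku;\Z/2)=\mathscr A/\mathscr A(Sq^1,Sq^3)$, generated by $U$.
\item[(K2)] The group $H_n(ku)$ has rank one for even $n\ge0$ and rank zero otherwise, and its torsion is killed by $2$. For $n>0$, the groups $H_n(H\Z)$ and $H^n(H\Z)$ are killed by $2$.
\end{enumerate}

Let $z\in E_n(X)=\pi_n(E\wedge X)$, and let $e$, $y$ be cohomology classes of $E$, $X$ of total degree $n$. We write $\langle e\otimes y,z\rangle$ for the value of $e\otimes y$ on the Hurewicz image of $z$, and abbreviate $\langle U\otimes y,z\rangle$ to $\langle y,z\rangle$. Steenrod operations of positive degree vanish on a sphere. Hence, mod $2$,
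\begin{equation}\label{eq:chi}
\langle e\otimes\theta y,z\rangle=\langle\chi(\theta)e\otimes y,z\rangle\qquad(\theta\in\mathscr A).
\end{equation}
A map $f$ from a spin$^c$ manifold $M$ to a space gives, through $\Delta$, a class $[M,f]$ in reduced $ku$-homology. It satisfies
\[
\langle e_j\otimes y,[M,f]\rangle=\langle T_j(M)\cdot f^*y,[M]\rangle.
\]

Our source of torsion elements is the natural homomorphism
\[
b=\partial\circ\beta\colon H_{n+4}(X;\Z/2)\to H_{n+3}(X)\to ku_n(X).
\]
Put $Q=Sq^3Sq^1=Sq^2Sq^2$. Since $\chi(Q)=Q$, fact (K1) and \eqref{eq:chi} give
\begin{equation}\label{eq:b}
\langle y,b(a)\rangle=\langle Qy,a\rangle,\qquad y\in H^n(X;\Z/2).
\end{equation}
The Adem relations give
\begin{equation}\label{eq:adem}
QSq^r=Sq^{r+3}Sq^1\ \text{ for even } r,\qquad QSq^r=0\ \text{ for odd } r.
\end{equation}
If $x$ is an integral class of a space, the Cartan formula and $Sq^3Sq^3=Sq^5Sq^1$ give
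\begin{equation}\label{eq:Qq}
Q(x\cdot Sq^2x)=Sq^3(x\cdot Sq^3x)=(Sq^3x)^2 .
\end{equation}

\begin{lemma}\label{lem:tors}
The torsion subgroup of $ku_n(H\Z)=H_n(ku)$ is the image of $b$. Every homomorphism from this subgroup to $\Z/2$ has the form $\langle y,-\rangle$ with $y\in H^n(H\Z;\Z/2)$.
\end{lemma}

\begin{proof}
The group $H^2(ku;\Z/2)$ is spanned by $Sq^2U$, which vanishes on spherical classes. So the Hurewicz image of the Bott class is divisible by $2$ in the ring $H_*(ku)$. By (K2), $u$ kills the torsion of $H_*(ku)$, which therefore lies in the image of $\partial$. By (K2) again, $\beta$ maps onto $H_{n+3}(H\Z)$. As $2b=0$, the first assertion follows.

Let $z$ be a torsion element with $\langle y,z\rangle=0$ for all $y$. By \eqref{eq:chi} and (K1), the image of $z$ in $H_n(ku;\Z/2)$ is zero. Thus $z$ is twice a torsion element, and $z=0$. The homomorphisms $\langle y,-\rangle$ therefore separate the points of a finite $\Z/2$-vector space, and so exhaust its dual.
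\end{proof}

\section{The Stabilization Map}\label{s:cof}

Let $K=\Sigma^\infty K(\Z,m)$ and $L=\Sigma^mH\Z$, and write $\iota$ for the fundamental class of either. Define $D$ by the cofibration
\begin{equation}\label{eq:cof}
D\xrightarrow{g}K\xrightarrow{\psi}L,\qquad\psi^*\iota=\iota .
\end{equation}
We identify $x\in H^m(M)$ with its classifying map. For fixed $M$, the class $\psi_*[M,x]$ is additive in $x$, since it is the image of the fundamental class under $x\colon\Sigma^\infty M_+\to L$. In the rest of this section $m\ge4$.

We recall Serre's theorem \cite{Se}. A basis of $H^*(L;\Z/2)$ is given by the $Sq^I\iota$, where $I=(i_1,i_2,\dots)$ is admissible and does not end in $1$. The excess of $I$ is $2i_1-|I|$, where $|I|=\sum i_r$. The ring $H^*(K(\Z,m);\Z/2)$ is polynomial on the basis elements of excess less than $m$. Those of excess $m$ map bijectively to the iterated squares of these generators. Those of excess greater than $m$ span $\ker\psi^*$.

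\subsection{Lifting Torsion Classes}

\begin{lemma}\label{lem:lift}
Suppose that $d=m+2$, or that $m$ is odd and $d=m+4$. Then every torsion element of $ku_{m+d}(L)=H_d(ku)$ equals $\psi_*b(a)$ for some $a\in H_{m+d+4}(K;\Z/2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tors} and \eqref{eq:b}, it suffices to show that $\psi^*Qy=0$ implies $Qy=0$ for $y\in H^{m+d}(L;\Z/2)$. By \eqref{eq:adem}, $Q$ kills a basis element $Sq^I\iota$ of this group unless $i_1$ and $i_2$ are even and positive. In that case $Q$ replaces $I$ by the admissible sequence $(i_1+3,i_2+1,i_3,\dots)$.

So $Qy$ is a sum of basis elements $Sq^J\iota$ with $|J|=d+4$, $j_1$ odd and $j_1\le d+1$. If $d=m+2$, their excess is at most $2(m+3)-(m+6)=m$. If $d=m+4$ is odd, then $j_1\le m+4$ and their excess is at most $2(m+4)-(m+8)=m$. In both cases $\psi^*$ is injective on their span.
\end{proof}

\subsection{Homology and Cohomology of $D$}

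In mod $2$ cohomology, \eqref{eq:cof} gives exact sequences
\begin{equation}\label{eq:ses}
0\to(\operatorname{coker}\psi^*)^n\xrightarrow{g^*}H^n(D;\Z/2)\xrightarrow{\delta}(\ker\psi^*)^{n+1}\to0 .
\end{equation}
Put $q=g^*(\iota\cdot Sq^2\iota)$, and choose $y_0,y_1,y_2$ with $\delta y_r=Sq^{m+1+r}\iota$. By Serre's theorem, $D$ is $(2m-1)$-connected, and its mod $2$ cohomology groups in degrees $2m$, $2m+1$, $2m+2$ have the bases
\[
\{y_0\},\qquad\{y_1\},\qquad\{y_2,q\}.
\]
By (K1) and connectivity, $ku_n(D)\cong H_n(D)$ for $n\le2m+1$, and there is an exact sequence
\begin{equation}\label{eq:kuD}
H_{2m}(D)\xrightarrow{u}ku_{2m+2}(D)\to H_{2m+2}(D)\to0 .
\end{equation}

\begin{lemma}\label{lem:HD}
If $m$ is odd, $D$ is rationally trivial. If $m$ is even, then $H_{2m}(D)\cong\Z_{(2)}$ and $H_{2m+2}(D)\cong\Z/2$, and $q$ is nonzero on the latter group.
\end{lemma}

\begin{proof}
The rational cohomology of $K(\Z,m)$ is free graded commutative on $\iota$. This proves the first assertion. For even $m$, it shows that $H_n(D)$ has rank $1,0,0$ for $n=2m,2m+1,2m+2$. The mod $2$ Betti numbers are $1,1,2$, so all three groups are cyclic by the universal coefficient theorem. Finally, $Sq^1q=g^*(\iota\cdot Sq^3\iota)\ne0$. Hence $q$ is nonzero on some class $\beta a\in H_{2m+2}(D)$, and this class is a generator of order $2$.
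\end{proof}

The next lemma is used only in Section \ref{s:class}. For $m\equiv0\pmod4$, compare \cite[p.~628]{LS}.

\begin{lemma}\label{lem:sq2}
The class $Sq^2y_0$ is neither $0$ nor $Sq^1y_1$.
\end{lemma}

\begin{proof}
Let $P$ be the second stage of the bar filtration of $K(\Z,m+1)=BK(\Z,m)$. There is a stable cofibration $K\wedge K\to K\to\Sigma^{-1}P$, and the fundamental class of $P$ extends $\psi$. We obtain a map from this cofibration to \eqref{eq:cof}, and in particular a map $f\colon K\wedge K\to D$.

The space $K(\Z,m+1)/P$ is $(3m+2)$-connected, so the fundamental class of $P$ has nonzero square mod $2$. This square is $\delta f^*y_0$. Hence $f^*y_0\neq0$, that is, $f^*y_0=\iota\otimes\iota$. It follows that
\[
f^*Sq^2y_0=Sq^2\iota\otimes\iota+\iota\otimes Sq^2\iota\ne0.
\]
On the other hand $f^*y_1=0$, because $H^{2m+1}(K\wedge K;\Z/2)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

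\subsection{Reduction to $k\ge2$}\label{ss:red}

Let $x$ be an integral or mod $4$ class of degree $2k$ on $M$. The numbers $\langle c\cdot x^2,[M]\rangle$ and $\langle T_{k+1}\cdot x,[M]\rangle$ are even, since $Sq^2(x^2)=(Sq^1x)^2=0$ and $Sq^{2k+2}x=0$. Theorem \ref{thm:main} is therefore the case of integral $x$ in the identity
\begin{equation}\label{eq:four}
\langle c\cdot x^2,[M]\rangle+i\langle(x+v_{2k})\cdot Sq^2x,[M]\rangle=\langle T_{k+1}\cdot x,[M]\rangle\quad\text{in }\Z/4 .
\end{equation}

For either kind of coefficients it is enough to treat $k\ge2$. Indeed, as in \cite{Ya}, replace $(M,x)$ by $(M\times\HP^2,x\times w)$, where $w$ generates $H^4(\HP^2)$. Since $v(\HP^2)=1+w$, the left side of \eqref{eq:four} is unchanged. The $2$-local class $\sum_j2^jT_j/d_j$ satisfies the Whitney formula on $B\Spin^c\times\HP^2$, because it does so rationally and mod $2$. As $T_2(\HP^2)$ is an odd multiple of $w$, the right side is multiplied by a unit. Being even, it too is unchanged in $\Z/4$.

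\subsection{Generators of $ku_{2m+2}(K)$}

Let $m=2k\ge4$ and $G=ku_{2m+2}(K)$. Define $s,\lambda\colon G\to\Z_{(2)}$ and $\kappa\colon G\to\Z/2$ by
\begin{gather*}
s(z)=\langle e_1\otimes\iota^2,z\rangle,\qquad\lambda(z)=\langle e_{k+1}\otimes\iota,z\rangle,\\
\kappa(z)=\langle\iota\cdot Sq^2\iota+Sq^mSq^2\iota,z\rangle .
\end{gather*}
By \eqref{eq:chi}, $\lambda$ takes even values. We have to show that
\begin{equation}\label{eq:F}
F=\rho_4(s-\lambda)+i\kappa\colon G\to\Z/4
\end{equation}
is zero. Consider the classes
\[
\alpha=[\CP^{2k+1},h^k],\qquad\gamma=[\CP^2\times S^{m-2}\times S^m,\ h\sigma_{m-2}+\sigma_m].
\]
Here $h$ is the hyperplane class, projective spaces carry their complex structures, and spheres carry their spin structures.

\begin{lemma}\label{lem:values}
We have $\psi_*\gamma=0$, and
\begin{align*}
s(\gamma)&=6,&\lambda(\gamma)&=0,&\kappa(\gamma)&=1,\\
s(\alpha)&=2k+2,&\lambda(\alpha)&\equiv2\pmod4,&\kappa(\alpha)&=k\bmod2 .
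\end{align*}
\end{lemma}

\begin{proof}
Each of $h\sigma_{m-2}$ and $\sigma_m$ extends over the null-bordism obtained by filling in the other sphere. By additivity $\psi_*\gamma=0$, so $e_{k+1}\otimes\iota$ and $Sq^mSq^2\iota$ vanish on $\gamma$. For $x=h\sigma_{m-2}+\sigma_m$ we have $x^2=2h\sigma_{m-2}\sigma_m$ and $x\cdot Sq^2x=h^2\sigma_{m-2}\sigma_m$. Since $c=3h$, this gives the first row.

On $\CP^{2k+1}$ we have $c=(2k+2)h$, $Sq^2h^k=kh^{k+1}$ and $Sq^{2k}Sq^2h^k=k(k+1)h^{2k+1}=0$. This gives $s(\alpha)$ and $\kappa(\alpha)$. Substituting $w=1-e^{-h}$ and integrating by parts, we find
\[
\frac{\lambda(\alpha)}{d_{k+1}}=\operatorname{Res}\frac{h^k\,dh}{w^{2k+2}}=2\operatorname{Res}\frac{h^{k+1}\,dw}{w^{2k+3}}=2\,[w^{k+1}]\Big(\sum_{r\ge0}\frac{w^r}{r+1}\Big)^{k+1},
\]
where $[w^{k+1}]$ denotes the coefficient of $w^{k+1}$. Now $d_{k+1}$ is an odd multiple of $2^{k+1}$. So $\lambda(\alpha)/2$ is an odd multiple of
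\[
[w^{k+1}]\Big(\sum_{r\ge0}\frac{2^rw^r}{r+1}\Big)^{k+1}.
\]
The inner series has coefficients in $\Z_{(2)}$ and is congruent to $1+w$ mod $2$. Hence this coefficient is odd.
\end{proof}

\begin{proposition}\label{prop:gen}
The $\Z_{(2)}$-module $G$ is generated by $\alpha$, $\gamma$ and the image of $b$. Moreover, $\psi_*G$ consists of those $\ell\in H_{m+2}(ku)$ for which $\langle e_{k+1},\ell\rangle$ is even.
\end{proposition}

\begin{proof}
We have $\lambda(z)=\langle e_{k+1},\psi_*z\rangle$, and this is even. Conversely, let $\langle e_{k+1},\ell\rangle$ be even. By Lemma \ref{lem:values}, we can subtract a multiple of $\psi_*\alpha$ from $\ell$ so that this number becomes zero. The remainder is torsion by (K2), and so has the form $\psi_*b(a)$ by Lemma \ref{lem:lift}. This proves the second assertion. For the first, it now suffices to show that $\gamma$ generates $\ker\psi_*=g_*ku_{2m+2}(D)$.

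Choose $\tilde\gamma$ with $g_*\tilde\gamma=\gamma$, and let $\omega$ generate $H_{2m}(D)$. The number $\langle\iota^2,g_*\omega\rangle$ is even, because $\rho_2\iota^2=\psi^*Sq^m\iota$. Since $e_1$ takes the value $\pm2$ on the Bott class,
\[
s(g_*u\omega)=\pm2\langle\iota^2,g_*\omega\rangle\in4\Z_{(2)} .
\]
But $s(\gamma)=6$, so $\tilde\gamma$ is not a multiple of $u\omega$. By \eqref{eq:kuD} and Lemma \ref{lem:HD}, the elements $\tilde\gamma$ and $u\omega$ generate $ku_{2m+2}(D)$, and $2\tilde\gamma=r\,u\omega$ for some $r\in\Z_{(2)}$. Applying $s\circ g_*$ gives $12\in4r\Z_{(2)}$. Thus $r$ is a unit, and $\tilde\gamma$ alone generates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:values}, in $\Z/4$ we have
\[
F(\gamma)=6+2=0,\qquad F(\alpha)=(2k+2)-2+2k=0.
\]
The image of $b$ is torsion, so $s$ and $\lambda$ vanish on it. Since $m$ is even, \eqref{eq:adem} and \eqref{eq:Qq} give
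\[
Q(\iota\cdot Sq^2\iota+Sq^mSq^2\iota)=(Sq^3\iota)^2+Sq^{m+3}Sq^3\iota=0 .
\]
By \eqref{eq:b}, $\kappa$ also vanishes on the image of $b$. Hence $F=0$ by Proposition \ref{prop:gen}. Evaluating $F$ on $[M,x]$ gives \eqref{eq:four}.
\end{proof}

\section{Proof of Theorem \ref{thm:mod2}}\label{s:mod2}

The main step is the following proposition.

\begin{proposition}\label{prop:four}
Identity \eqref{eq:four} holds for every spin$^c$ manifold $M$ of dimension $4k+2$ and every $x\in H^{2k}(M;\Z/4)$.
\end{proposition}

By Subsection \ref{ss:red} we may assume $m=2k\ge4$. For $\pi=\Z,\Z/2,\Z/4$, let $D_\pi\to K_\pi\to L_\pi$ be the cofibration \eqref{eq:cof} formed with $\pi$ in place of $\Z$. Put $G_\pi=ku_{2m+2}(K_\pi)$. The coefficient maps $\rho_4$ and $i$ induce maps between these cofibrations.

For finite $\pi$, let $\iota'$ be the generator of $H^{m+1}(L_\pi;\Z/2)$. Serre's theorem now holds with all admissible sequences, a final $Sq^1\iota$ being read as $\iota'$. In mod $2$ cohomology, $i^*\iota=0$ and $i^*\iota'=\iota'$. The terms of \eqref{eq:ses} vanish for $n<2m$, and then have the following bases.
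\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$n$&$2m$&$2m+1$&$2m+2$\\ \hline
$(\operatorname{coker}\psi^*)^n$& none &$\iota\cdot\iota'$&$\iota\cdot Sq^2\iota$\\ \hline
$(\ker\psi^*)^{n+1}$&$Sq^{m+1}\iota$&$Sq^{m+2}\iota$&$Sq^{m+3}\iota,\ Sq^{m+2}\iota'$\\ \hline
\end{tabular}
\end{center}
The groups $H_n(D_\pi)$ are finite, so in these three degrees they have $1$, $1$ and $2$ cyclic summands. As before, $ku_{2m+1}(D_\pi)\cong H_{2m+1}(D_\pi)$, and \eqref{eq:kuD} is exact for $D_\pi$.

\begin{lemma}\label{lem:Donto}
The map $ku_{2m+2}(D_\Z)\oplus ku_{2m+2}(D_{\Z/2})\to ku_{2m+2}(D_{\Z/4})$ is onto.
\end{lemma}

\begin{proof}
By \eqref{eq:kuD}, it suffices to prove the corresponding statements for $H_{2m}$ and $H_{2m+2}$. The map $D_\Z\to D_{\Z/4}$ is an isomorphism on $H^{2m}(-;\Z/2)$, and so is onto on $H_{2m}$.

In $H^{2m+2}(D_{\Z/4};\Z/2)$, consider $q=g^*(\iota\cdot Sq^2\iota)$ and a class $y'$ with $\delta y'=Sq^{m+2}\iota'$. By Lemma \ref{lem:HD}, $q$ is nonzero on the image of some $a\in H_{2m+2}(D_\Z)$. Since $\delta Sq^1i^*y'=Sq^{m+3}Sq^1\iota\ne0$, the class $y'$ is nonzero on the image of some $a'\in H_{2m+2}(D_{\Z/2})$. As $i^*q=0$, the images of $a$ and $a'$ are linearly independent mod $2$. They therefore generate $H_{2m+2}(D_{\Z/4})$.
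\end{proof}

\begin{lemma}\label{lem:Gonto}
The map $G_\Z\oplus G_{\Z/2}\to G_{\Z/4}$ is onto.
\end{lemma}

\begin{proof}
For $\ell\in ku_{2m+2}(L_\pi)=H_{m+2}(ku;\pi)$, let $\bar\lambda(\ell)\in\Z/2$ be the reduction of $\langle e_{k+1},\ell\rangle$. By \eqref{eq:chi}, $\bar\lambda$ vanishes on $\psi_*G_\pi$. Let $\ell_0\in H_{m+2}(ku)$ be the $(k+1)$-st power of one half of the Bott class. Then $\langle e_{k+1},\ell_0\rangle=\pm d_{k+1}/2^{k+1}$, so $\bar\lambda(\ell_0)=1$.

For $\pi=\Z$, we have $\psi_*G_\pi=\ker\bar\lambda$ by Proposition \ref{prop:gen}. The same is true for $\pi=\Z/2$. Indeed, the cokernel of $\psi_*$ is then killed by $2$ and embeds in the cyclic group $ku_{2m+1}(D_{\Z/2})$, so it has order at most $2$.

Now let $z\in G_{\Z/4}$. The Bockstein of $\psi_*z$ in $H_{m+1}(ku)$ is killed by $2$, by (K2), so it equals $\beta\ell_2$ for some $\ell_2\in H_{m+2}(ku;\Z/2)$. Hence
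\[
\psi_*z=\rho_4\ell_1+i\ell_2\qquad\text{with }\ell_1\in H_{m+2}(ku).
\]
Replacing $(\ell_1,\ell_2)$ by $(\ell_1-2\ell_0,\ell_2+\rho_2\ell_0)$ if necessary, we may assume $\bar\lambda(\ell_2)=0$. Also $\bar\lambda(\ell_1)=\bar\lambda(\psi_*z)=0$. Thus $\ell_1$ and $\ell_2$ lift to $G_\Z$ and $G_{\Z/2}$. After we subtract the images of these lifts, $z$ comes from $ku_{2m+2}(D_{\Z/4})$, and Lemma \ref{lem:Donto} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Formula \eqref{eq:F} also defines $F\colon G_{\Z/4}\to\Z/4$. It vanishes on the image of $G_\Z$ by Section \ref{s:main}. The mod $4$ fundamental class pulls back to $i(\iota)$ on $K_{\Z/2}$. This class has zero square and zero reduction mod $2$. Moreover, for $z\in G_{\Z/2}$,
\[
\langle e_{k+1}\otimes i(\iota),z\rangle=i\langle Sq^{m+2}\iota,z\rangle=0.
\]
So $F$ vanishes on the image of $G_{\Z/2}$ too. By Lemma \ref{lem:Gonto}, $F=0$.
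\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod2}]
For $x\in H^{2k}(M;\Z/2)$, put
\[
\Phi(x)=\langle c\cdot\mathcal P(x),[M]\rangle+i\langle(x+v_{2k})\cdot Sq^2x,[M]\rangle\in\Z/4 .
\]
We have $\mathcal P(x+y)=\mathcal P(x)+\mathcal P(y)+i(xy)$, while in the top degree
\[
x\cdot Sq^2y+y\cdot Sq^2x=Sq^2(xy)+Sq^1(x\cdot Sq^1y)=w_2xy .
\]
The cross terms cancel, so $\Phi$ is additive. In particular $\Phi(x)$ and $\langle c\cdot\mathcal P(x),[M]\rangle$ are even. By Poincar\'e duality, $\Phi(x)=i\langle\bar\mu\cdot x,[M]\rangle$ for a unique $\bar\mu\in H^{2k+2}(M;\Z/2)$.

If $\tilde x$ is a mod $4$ class, then $\mathcal P(\rho_2\tilde x)=\tilde x^2$. So Proposition \ref{prop:four} says that
\[
\langle i(\bar\mu)\cdot\tilde x,[M]\rangle=\langle T_{k+1}\cdot\tilde x,[M]\rangle
\]
for all $\tilde x$. The cup product pairing over $\Z/4$ is perfect, hence $i(\bar\mu)=\rho_4T_{k+1}$. The cohomology sequence associated to
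\[
0\to\Z\xrightarrow{(2,\rho_2)}\Z\oplus\Z/2\xrightarrow{\rho_4-i}\Z/4\to0
\]
now provides a class $\mu$ with $2\mu=T_{k+1}$ and $\rho_2\mu=\bar\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:low}]
Let $\dim M=4k+2-r$ with $r\ge1$, and let $y\in H^{2k-r}(M;\Z/4)$. Apply Proposition \ref{prop:four} to $x=y\times\sigma_r$ on $M\times S^r$. Both $x^2$ and $x\cdot Sq^2x$ vanish, so \eqref{eq:move} gives
\[
\langle T_{k+1}\cdot y,[M]\rangle=\langle i(Sq^2v_{2k}+w_2v_{2k})\cdot y,[M]\rangle .
\]
The first identity follows by duality. Applying the Bockstein from $\Z/4$ to $\Z$ gives the second, because $w_2v_{2k}$ has an integral lift.

For the last assertion, let $k\ge2$ and consider the integral class $t=\beta\iota$ of $K(\Z/2,2k-1)$. By \eqref{eq:Qq} and Serre's theorem, $Q(t\cdot Sq^2t)=(Sq^3Sq^1\iota)^2\ne0$. By \eqref{eq:b}, $t\cdot Sq^2t$ is nonzero on some $ku$-homology class of degree $4k+2$. The map $\Delta$ has a $2$-local section, by the spin$^c$ form of the Anderson--Brown--Peterson splitting \cite[Chapter XI]{St}. Hence there are a spin$^c$ manifold $M$ and a mod $2$ class $y$ with $\langle\beta y\cdot Sq^2\beta y,[M]\rangle=1$. Corollary \ref{cor:cases}(1) gives
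\[
1=\langle Sq^1y\cdot Sq^2v_{2k},[M]\rangle=\langle y\cdot Sq^3v_{2k},[M]\rangle .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{s:class}

\subsection{An Obstruction to the Existence of $\Theta$}

For $E=MB$ or $ko$ and $z\in E_{2m+2}(K)$, put $\varphi(z)=\langle\iota\cdot Sq^2\iota,z\rangle$. The passage to torsion classes in the next lemma follows \cite[Lemma 2.1]{Ya}.

\begin{lemma}\label{lem:obs}
Suppose that $z\in MB_{2m+2}(K)$ satisfies $\psi_*z=0$ and $\varphi(z)=1$. Then no $\Theta$ satisfies \eqref{eq:theta} for all integral classes. If $z$ has finite order, no $\Theta$ satisfies \eqref{eq:theta} for all torsion classes.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:theta} is the value of $\Theta$ on
\[
\psi_*[M,x]=\tau_{M*}([M]\cap x)\in H_{m+2}(B).
\]
This proves the first assertion. The Bockstein map $K(\Q/\Z,m-1)\to K(\Z,m)$ has fibre $K(\Q,m-1)$, so it is a mod $p$ homology equivalence for every prime $p$. The reduced bordism groups of its mapping cone are therefore rational vector spaces. If $z$ has finite order, it thus comes from $K(\Q/\Z,m-1)$, and an odd multiple of it has the form $[M,t]$ with $t\in TH^m(M)$.
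\end{proof}

\subsection{The Case $m\equiv3\pmod4$}

Let $V$ be the Stiefel manifold of orthonormal $2$-frames in $\mathbb C^n$, where $n=(m+3)/2$. It has dimension $2m+2$, and its cohomology is exterior on classes $x_m$ and $x_{m+2}$. Its $(m+2)$-skeleton is $\Sigma(\CP^{n-1}/\CP^{n-3})$. Since $n$ is odd, $Sq^2x_m=x_{m+2}$.

As a regular level set in a Euclidean space, $V$ has a stable framing. So $[V,x_m]$ lies in the finite group $\pi_{2m+2}(K)$, and it maps to $\pi_{2m+2}(L)=0$. Lemma \ref{lem:obs} applies to its image in $MB_{2m+2}(K)$.

\subsection{The Case $m\equiv1\pmod4$}

Here $Sq^1Sq^{m+1}\iota=Sq^{m+2}\iota$ and $Sq^2Sq^{m+1}\iota=\binom m2Sq^{m+3}\iota=0$ in $H^*(L;\Z/2)$. Hence $Sq^1y_0=y_1$ and, by Lemma \ref{lem:sq2}, $Sq^2y_0=q$. By \eqref{eq:chi},
\begin{equation}\label{eq:phiD}
\varphi(g_*z)=\langle Sq^2U\otimes y_0,z\rangle,\qquad z\in E_{2m+2}(D).
\end{equation}

Suppose that $w_2\ne0$ in $B$. The map $y_0\colon D\to\Sigma^{2m}H\Z/2$ is an isomorphism on mod $2$ cohomology through degree $2m+2$, so its cofibre is $(2m+2)$-connected. It therefore maps $MB_{2m+2}(D)$ onto $H_2(B;\Z/2)$. Since $Sq^2U=w_2U$, formula \eqref{eq:phiD} provides $z$ with $\varphi(g_*z)=1$. This element has finite order by Lemma \ref{lem:HD}, so Lemma \ref{lem:obs} rules out $\Theta$.

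For the converse we show that $\varphi=0$ on $ko_{2m+2}(K)$. This suffices, because spin manifolds are $ko$-oriented. Since $Sq^2U=0$ in $ko$, formula \eqref{eq:phiD} shows that $\varphi$ vanishes on $\ker\psi_*$. Consider Wood's cofibration
\[
\Sigma ko\xrightarrow{\eta}ko\to ku\xrightarrow{R}\Sigma^2ko .
\]
As $L$ is an $H\Z$-module, $\eta$ acts trivially on $ko_*(L)$. So $R_*\colon ku_{2m+4}(L)\to ko_{2m+2}(L)$ is onto. Its source $H_{m+4}(ku)$ is a torsion group. By Lemma \ref{lem:lift}, $ko_{2m+2}(K)$ is thus generated by $\ker\psi_*$ and the elements $R_*b(a)$.

By (K1), $R^*U=\epsilon Sq^2U$ mod $2$ for some $\epsilon\in\Z/2$. Using \eqref{eq:chi} and \eqref{eq:b}, we obtain
\[
\varphi(R_*b(a))=\epsilon\langle QSq^2(\iota\cdot Sq^2\iota),a\rangle=\epsilon\langle Q((Sq^2\iota)^2),a\rangle=0,
\]
since $Sq^1$ kills squares.

\subsection{The Case of Even $m$}

Let $m=2k\ge4$. If $w_2=\rho_2c$ in $B$, then $B\to BSO$ lifts to $B\Spin^c$ with determinant class $c$. By Corollary \ref{cor:cases}(1), $\Theta=Sq^2v_m$ works for torsion classes. If $c$ is torsion, Theorem \ref{thm:main} and \eqref{eq:move} give, for all integral $x$,
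\begin{equation}\label{eq:tspin}
\langle x\cdot Sq^2x,[M]\rangle\equiv\langle x\cdot Sq^2v_m,[M]\rangle+\tfrac12\langle T_{k+1}\cdot x,[M]\rangle\pmod2 .
\end{equation}
If in addition $v_{m+2}=\rho_2t$ with $t\in TH^{m+2}(B)$, write $T_{k+1}-t=2\mu_B$. Then $\Theta=Sq^2v_m+\rho_2\mu_B$ works for all integral classes. So the stated conditions are sufficient.

For necessity we use two consequences of the universal coefficient theorem. A class in $H^j(B;\Z/2)$ lies in $\rho_2H^j(B)$ exactly when it vanishes on the torsion of $H_j(B)$. It lies in $\rho_2TH^j(B)$ exactly when it vanishes on all of $H_j(B)$.

Let $a\in H_2(B)$ satisfy $\langle w_2,a\rangle=1$. By the connectivity of $D$, the map $\psi_*\colon MB_{m+2}(K)\to H_2(B)$ is a $2$-local isomorphism. So an odd multiple of $a$ is $\psi_*[N,y]$, where $N$ is a bounding $B$-manifold, and $\langle Sq^2y,[N]\rangle=1$. Put
\[
z=[N\times S^m,\ y\times1+1\times\sigma_m].
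\]
Then $\varphi(z)=1$. Since $N$ and $S^m$ both bound, $\psi_*z=0$ by additivity. The class $z$ depends additively on $[N,y]$, so it has finite order if $a$ does. By Lemma \ref{lem:obs}, both conditions on $w_2$ are necessary.

Finally, suppose that $\Theta$ works for all integral classes. We have just shown that $c$ can be chosen torsion. By \eqref{eq:tspin},
\begin{equation}\label{eq:last}
\langle T_{k+1},\ell\rangle\equiv2\langle\Theta+Sq^2v_m,\ell\rangle\pmod4
\end{equation}
for every $\ell\in H_{m+2}(B)$ in the image of $\psi_*$. We claim that this image contains $2H_{m+2}(B)$.

By Lemma \ref{lem:HD}, $y_0$ has an integral lift. Together with $y_1$, it defines a map
\[
f\colon D\to\Sigma^{2m}H\Z\vee\Sigma^{2m+1}H\Z/2 .
\]
We have $Sq^1y_1\ne0$, since $\delta Sq^1y_1=Sq^{m+3}\iota$. By Lemma \ref{lem:sq2}, $f$ is then an isomorphism on mod $2$ cohomology through degree $2m+2$. Hence it is injective on $MB_{2m+1}$. The composite of $f$ with the connecting map $\Sigma^{-1}L\to D$ is killed by $2$, by (K2). So the connecting homomorphism $H_{m+2}(B)\to MB_{2m+1}(D)$ is killed by $2$, which proves the claim.

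We may now apply \eqref{eq:last} to $2\ell$ for any $\ell\in H_{m+2}(B)$. It follows that $\langle T_{k+1},\ell\rangle$ is even. Thus $v_{m+2}$ vanishes on $H_{m+2}(B)$, and so lies in $\rho_2TH^{m+2}(B)$. This finishes the proof of Theorem \ref{thm:class}.\qed

\end{document}
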